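\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\NUkC}{\mathrm{NUkC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\title{A Constant Factor Approximation for Non-Uniform $k$-Center\\ with Any Fixed Number of Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a metric space on $n$ points, radii $r_1\ge\dots\ge r_t$ and integers $k_1,\dots,k_t$, the Non-Uniform $k$-Center problem asks for the least $\alpha$ such that the space can be covered using $k_i$ balls of radius $\alpha r_i$ for each $i$. Chakrabarty, Goyal and Krishnaswamy [{\em ICALP 2016}] ruled out a constant factor approximation when $t$ is unbounded, and conjectured that one exists for every fixed $t$. This was known for $t\le 4$ [Inamdar and Varadarajan, {\em SWAT 2022}]. We prove the conjecture with a factor that does not depend on $t$: we give a deterministic $4$-approximation that runs in time $(nt)^{O(t^3)}$. The same factor holds when outliers from a fixed number of color classes are allowed. The proof divides the balls of an optimal solution into heavy and light ones. Heavy balls belong to a family that can be searched by dynamic programming, while light balls release enough budget to round a linear program. The two parts are joined by a short list of fractional covers, one of which is nearly as cheap as the optimum, in every radius at once, outside any given region.
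\end{abstract}

\section{Introduction}

Covering a metric space by a few small balls is a basic task in clustering and facility location. In the $k$-center problem all balls have the same radius, which models a fleet of identical vehicles that must be stationed so that every client can be reached quickly. Real fleets often contain several kinds of vehicles, such as helicopters, vans and bicycles. Each kind has its own speed and is available in a fixed number. Minimizing the worst response time then means covering the clients by balls whose radii are in prescribed proportions. Chakrabarty, Goyal and Krishnaswamy~\cite{CGK} introduced this problem and conjectured that it has a constant factor approximation whenever the number of kinds is constant. This paper proves their conjecture. We begin with the definitions.

\subsection{Notations and Preliminaries}

Throughout, $(V,d)$ is a metric space with $n\ge2$ points, $B(u,r)=\{v\in V: d(u,v)\le r\}$ and $[m]=\{1,\dots,m\}$. Inequalities between vectors are coordinatewise, $e_i$ is the $i$-th unit vector, and $\one$ is the all-ones vector. Running times omit a factor polynomial in the input length.

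\begin{definition}
{\bf Non-Uniform $k$-Center ($t$-$\NUkC$).} The input is $(V,d)$, radii $r_1\ge\dots\ge r_t\ge 0$ and integers $k_1,\dots,k_t\ge0$. A solution of dilation $\alpha$ consists of sets $S_i\subseteq V$ with $|S_i|\le k_i$ such that the balls $B(u,\alpha r_i)$, for $i\in[t]$ and $u\in S_i$, cover $V$. The goal is to minimize $\alpha$.
\end{definition}

\begin{definition}
{\bf Colorful $t$-$\NUkC$.} The input also contains color classes $C_1,\dots,C_\gamma\subseteq V$, which may overlap, and integers $m_1,\dots,m_\gamma\ge0$. Instead of covering $V$, the balls must leave at most $m_h$ points of $C_h$ uncovered for each $h\in[\gamma]$. The case $\gamma=1$, $C_1=V$ is called Robust $t$-$\NUkC$.
\end{definition}

We assume that some dilation is feasible. Our proofs use three classical facts. A vertex solution of a feasible linear program over a polytope can be found in polynomial time. A point in the convex hull of a subset of $\mathbb{R}^q$ is a convex combination of at most $q+1$ of its members (Carath\'eodory's theorem). Finally, let $Y\subseteq\mathbb{R}^q$ be finite, and suppose that for every probability vector $\mu$ some $v\in Y$ has $\mu\cdot v\le\eta$. Then some convex combination of $Y$ is at most $\eta\one$ (the minimax theorem).

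\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
There is a deterministic $4$-approximation algorithm for $t$-$\NUkC$ with running time $(nt)^{O(t^3)}$.
\end{theorem}

\begin{theorem}\label{thm:colorful}
There is a deterministic $4$-approximation algorithm for Colorful $t$-$\NUkC$ with running time $(nq)^{O(q^3)}$, where $q=t+\gamma$.
\end{theorem}

Both algorithms respect all the bounds $k_i$ and $m_h$ exactly. We know of no earlier constant factor approximation for $t\ge5$, or for the robust problem with $t\ge 4$. The theorems also improve the factor $22$ for three radii~\cite{JRSS} and the factor $10$ for two radii with outliers~\cite{CN}. No factor below $2$ is possible even for $t=1$, unless $\mathrm{P}=\mathrm{NP}$~\cite{HN}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} derives Theorem~\ref{thm:colorful} and a consequence for unbounded $t$.

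\subsection{Related Work}

For $t=1$, Gonzalez~\cite{Gon} and Hochbaum and Shmoys~\cite{HS} gave $2$-approximations. Chakrabarty et al.~\cite{CGK} related the general problem to firefighting on trees. They showed that every constant factor is NP-hard to achieve when $t$ is part of the input, and that constant dilation is possible if the bounds $k_i$ may be exceeded by a constant factor. They also gave a $(1+\sqrt5)$-approximation for $t=2$. Chakrabarty and Negahbani~\cite{CN} handled two radii with outliers by the round-or-cut method. Jia, Rohwedder, Sheth and Svensson~\cite{JRSS} showed that the smallest radius can be traded for outliers, which settled $t=3$. Inamdar and Varadarajan~\cite{IV} used greedy clustering to replace small radii by color constraints, and reached $t=4$.

With one radius, the colorful problem is Colorful $k$-Center. Bandyapadhyay et al.~\cite{BIPV} gave a $2$-approximation for it that opens $\gamma-1$ extra centers. For fixed $\gamma$, the extra centers were removed by Anegg et al.~\cite{AAKZ}, with factor $4$, and by Jia, Sheth and Svensson~\cite{JSS}, with factor $3$.

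\subsection{High Level Ideas and Techniques}

Assume that the optimal dilation is $1$. The natural linear program can be rounded with constant dilation and a constant number of extra balls. The difficulty is that these may be balls of the largest radius. One such ball may do the work of arbitrarily many smaller ones, so it cannot simply be dropped. The reductions of~\cite{JRSS,IV} instead eliminate radii from the small end, by greedily choosing the most valuable ball. After a few eliminations, however, the value of a ball is a vector, and there is no most valuable one.

\medskip\noindent
{\bf Our Approach: Heavy Balls, Light Balls and Refinement.}
Two principles of our proof have analogues in the algorithm of Das, Jain and Kumar~\cite{DJK} for capacitated min-max tree cover, where the number of trees likewise cannot be exceeded. They implement these principles with Steiner trees and matchings. We implement them with fractional covers.

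The first principle is to split the optimum into heavy and light parts. In~\cite{DJK}, heavy optimal trees are captured by trees of half their size, and the unused capacity of light trees pays for whatever remains. Here a ball is heavy if it cannot be covered fractionally within a budget vector $2\tau$. We arrange that the surroundings of each large optimal ball can be covered within half of that budget. Heavy balls with such cheap surroundings intersect in a tree-like pattern. Light balls, on the other hand, can be replaced by fractional covers, which frees their budget. So there is a level $j$ with the following property. All but a few optimal balls of radii $r_1,\dots,r_{j-1}$ belong to the tree-like family, and there are enough spare balls of radius $r_j$ to pay for rounding the remaining levels.

The second principle is refinement. In~\cite{DJK}, a Hall set of trees is re-solved until it has no more trees than the optimum uses on the same vertices. We need a guarantee of this kind for the small balls outside the region $R$ covered by the large optimal balls, and we do not know $R$. For fixed prices of the radii, a cheapest fractional cover of the whole space gives the guarantee for every $R$ at once, since otherwise re-solving the part outside $R$ would improve it. The minimax theorem converts this into a guarantee for each radius separately. We obtain a polynomial list of fractional covers. Once a cover from the list is fixed, the saving due to each large ball is a fixed vector, and a dynamic program can choose the large balls.

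Several other ingredients have precedents. Guessing the optimal balls whose enlargement gains the most, and using the gain as a threshold between a dynamic program and a linear program, is due to~\cite{JSS}. Dynamic programming on laminar instances appears in~\cite{JRSS}. Clustering points in order of fractional coverage comes from~\cite{CGK,HPST}, and rounding a vertex solution at the price of a few centers comes from~\cite{BIPV}.

\section{Non-Uniform $k$-Center}\label{sec:main}

It is convenient to describe solutions as collections of \emph{items}. For $u\in V$ and $i\in[t]$, the \emph{ball} $(u,i)$ is an item of \emph{level} $i$ with point set $B(u,r_i)$. For $v\in V$, the \emph{singleton} $\{v\}$ is an item of level $t+1$, and choosing it means declaring $v$ an outlier. We treat items as sets of points, but items with different names are distinct even if they have the same points. For $i\in[t]$, every item of level at least $i$ has diameter at most $2r_i$. To \emph{stretch} the ball $(u,i)$ is to replace it by $B(u,4r_i)$. Stretching leaves singletons unchanged.

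Fix an integer $q>t$. Each item $A$ has a cost $c(A)\in\{0,1\}^q$. A ball of level $i$ costs $e_i$. The cost of a singleton is any given vector whose first $t$ coordinates are zero. The cost $c(P)$ of a multiset $P$ is the sum of the costs of its items. Our results follow from the next theorem.

\begin{theorem}\label{thm:decision}
There is an algorithm that, given items as above and a budget $b\in\mathbb{Z}_{\ge0}^q$, runs in time $(nq)^{O(q^3)}$ and either fails or returns a multiset of items of cost at most $b$ that covers $V$ after stretching. It does not fail if some set of items of cost at most $b$ covers $V$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=t+1$, give each singleton the cost $e_{t+1}$, and let $b=(k_1,\dots,k_t,0)$. No singleton fits in this budget. The optimal dilation $\alpha^\star$ is either $0$ or a ratio $d(u,v)/r_i$ with $r_i>0$. For each such candidate $\alpha$, apply Theorem~\ref{thm:decision} with radii $\alpha r_1,\dots,\alpha r_t$. The smallest successful candidate is at most $\alpha^\star$, so it yields a solution of dilation at most $4\alpha^\star$.
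\end{proof}

\begin{definition}
For $j\in[t+1]$, a {\bf $j$-cover} of $X\subseteq V$ is a nonnegative vector $x$, indexed by the items of level at least $j$, such that $\sum_{A\ni v}x_A\ge1$ for all $v\in X$. Its cost is $c(x)=\sum_A x_A\,c(A)$.
\end{definition}

Every set has a $j$-cover, because singletons are available. Lowering all entries above $1$ to $1$ preserves a cover, and afterwards $c(x)\le n\one$. For rounding we will need the reserve
\[
s=qt,\qquad \sigma_j=s\,e_j\ \text{ for } j\in[t],\qquad \sigma_{t+1}=0 .
\]
The algorithm for Theorem~\ref{thm:decision} consists of three procedures $\calA$, $\calB$ and $\calC$.

\subsection{Algorithm $\calA$: Constructing good balls}

A \emph{guess} is a tuple $(F,F',\tau,j)$, where $F$ and $F'$ are multisets of at most $2qs$ balls each, $\tau\in\{0,\dots,n\}^q$ and $j\in[t+1]$. There are $(nq)^{O(q^3)}$ guesses, and we try them all. Let $U$ be the set of points outside the stretched balls of $F$. Let $W$ be the set of points of $U$ outside the balls of $F'$.

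Call $X\subseteq V$ \emph{$\beta$-coverable} if $X\cap U$ has a $1$-cover of cost at most $\beta$. This can be tested by linear programming. The property passes to subsets, and the union of two $\tau$-coverable sets is $2\tau$-coverable.

\begin{definition}
A ball $A=(u,i)$ is {\bf light} if it is $2\tau$-coverable, and {\bf heavy} otherwise. It is {\bf isolated} if $B(p,2r_i)\setminus A$ is $\tau$-coverable for every $p\in B(u,3r_i)$. It is {\bf good} if it is heavy and isolated.
\end{definition}

These notions depend only on $F$ and $\tau$. A heavy ball is in particular not $\tau$-coverable.

\algbox{{\bf Algorithm $\calA$}\\
{\bf Input:} A guess $(F,F',\tau,j)$.\\
1. Compute $U$ and $W$.\\
2. Test each ball of level less than $j$ for being heavy and isolated.\\
{\bf Return} $W$ and the set $\calG$ of good balls of level less than $j$.}

The first lemma holds for every guess. A family of balls is \emph{connected} if its intersection graph is connected.

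\begin{lemma}\label{lem:good}
The family $\calG$ has the following properties.
\begin{enumerate}
\item No item of level at least $j$ meets two disjoint balls of $\calG$.
\item If $\calS\subseteq\calG$ is connected, then a ball of minimum level in $\calS$ meets every ball of $\calS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the following statement.
\begin{quote}
$(*)$ Let $A=(u,i)$ and $A'$ be in $\calG$, where $A'$ has level at least $i$. If an item of level at least $j$ meets both, then $A'\setminus A$ is $\tau$-coverable.
\end{quote}
Let $p$ be a point of $A'$ in that item. The item and $A'$ both have diameter at most $2r_i$. Hence $d(u,p)\le3r_i$ and $A'\subseteq B(p,2r_i)$. Since $A$ is isolated, $(*)$ follows. Note that $(*)$ applies whenever $A$ and $A'$ intersect, because a singleton then meets both.

If the two balls in $(*)$ were disjoint, the heavy ball $A'$ would be $\tau$-coverable. This proves Property 1.

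For Property 2, let $A$ have minimum level in $\calS$. By connectivity, it suffices to show that if $A'\in\calS$ meets $A$ and $A''\in\calS$ meets $A'$, then $A''$ meets $A$. Suppose that $A''\cap A=\emptyset$. By $(*)$, the set $A'\setminus A$ is $\tau$-coverable. Also by $(*)$, at least one of $A''\setminus A'$ and $A'\setminus A''$ is $\tau$-coverable. Since $A''\cap A=\emptyset$, we have
\[
A''\subseteq (A''\setminus A')\cup(A'\setminus A)\qquad\text{and}\qquad A'\subseteq (A'\setminus A'')\cup(A'\setminus A).
\]
So $A''$ or $A'$ is light, a contradiction.
\end{proof}

Next we show that, for some guess, good balls and a fractional cover form a solution that leaves the reserve unused.

\begin{lemma}\label{lem:guess}
Suppose that a set of items of cost at most $b$ covers $V$. Then there are a guess $(F,F',\tau,j)$, a family $Z^\star\subseteq\calG$ of pairwise disjoint balls, and a $j$-cover $x$ of $W\setminus\bigcup Z^\star$ such that
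\begin{equation}\label{eq:budget}
c(F)+c(F')+c(Z^\star)+c(x)\le b-\sigma_j .
\end{equation}
\end{lemma}

\begin{proof}
{\em Choice of $F$ and $\tau$.} Start with the given set of items, called $O$, and with $F=\emptyset$. A \emph{move} is a pair $(A,p)$, where $A=(u,i)$ is a ball in $O$ and $p\in B(u,3r_i)$. Thus $A\subseteq B(p,4r_i)$. The \emph{gain} of the move is the total cost of the items of $O\setminus\{A\}$ that are contained in $B(p,4r_i)$. To execute the move, delete $A$ and these items from $O$, and add the ball $(p,i)$ to $F$. This lowers $c(F)+c(O)$ by the gain, and $O$ continues to cover $U$.

For each $\ell=1,\dots,q$ in turn, execute $2s$ moves, each time choosing one whose gain has the largest $\ell$-th coordinate. Stop early if $O$ runs out of balls. From now on, $F$ and $O$ denote the final collections, so $|F|\le 2qs$. Let $\tau_\ell$ be the largest $\ell$-th coordinate of the gain of a move that is still available, with $\tau=0$ if there is none. Then $\tau\in\{0,\dots,n\}^q$, and every available move has gain at most $\tau$. As $O$ only shrinks, a move that is available at the end was available throughout, with at least the same gain. So each move executed for coordinate $\ell$ gained at least $\tau_\ell$ in that coordinate, and
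\begin{equation}\label{eq:slack}
c(F)+c(O)+2s\tau\le b .
\end{equation}

{\em Choice of $j$.} Let $j$ be the least $i\in[t]$ such that either $\tau_i\ge1$ or $O$ contains at least $s$ light balls of level $i$. If there is no such $i$, let $j=t+1$.

Consider a ball $A=(u,i)\in O$ with $i<j$, and a point $p\in B(u,3r_i)$. We claim that every other item $A'\in O$ that meets $B(p,2r_i)$ has level greater than $i$. Otherwise $A'=(u',h)$ with $h\le i$. Then $d(u',p)\le r_h+2r_i\le3r_h$, so $(A',p)$ is an available move. Its gain includes $c(A)=e_i$, because $A\subseteq B(p,4r_i)\subseteq B(p,4r_h)$. This contradicts $\tau_i=0$.

Taking $p=u$ in the claim shows that the balls of $O$ of level less than $j$ are pairwise disjoint. For general $p$, the claim shows that the items of $O\setminus\{A\}$ that meet $B(p,2r_i)$ are contained in $B(p,4r_i)$. Their total cost is at most the gain of $(A,p)$, and hence at most $\tau$. They cover all points of $U$ in $B(p,2r_i)\setminus A$. Therefore $A$ is isolated.

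{\em Choice of $F'$, $Z^\star$ and $x$.} Among the balls of $O$ of level less than $j$, let $F'$ consist of the light ones and $Z^\star$ of the heavy ones. Then $|F'|\le ts\le 2qs$, and $Z^\star$ is a family of pairwise disjoint balls in $\calG$. The indicator vector $x^0$ of the other items of $O$ is a $j$-cover of $W\setminus\bigcup Z^\star$. By~\eqref{eq:slack},
\[
c(F)+c(F')+c(Z^\star)+c(x^0)\le b-2s\tau .
\]
If $j=t+1$, or if $j\le t$ and $\tau_j\ge1$, then $x=x^0$ satisfies~\eqref{eq:budget}. In the remaining case, $\tau_1=\dots=\tau_j=0$ and $O$ contains $s$ light balls of level $j$. In $x^0$, replace each of these $s$ balls $A$ by a $1$-cover of $A\cap U$ of cost at most $2\tau$. Such a cover puts no weight on levels $1,\dots,j$. The result is a $j$-cover $x$ of $W\setminus\bigcup Z^\star$ with $c(x)\le c(x^0)-se_j+2s\tau$, which gives~\eqref{eq:budget}.
\end{proof}

\subsection{Algorithm $\calB$: Choosing among the good balls}

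We now look for a substitute for $Z^\star$. For a $j$-cover $y$ and a set $R\subseteq V$, let $y[R]$ agree with $y$ on the items that meet $R$ and be zero elsewhere. Thus $y-y[R]$ is the part of $y$ that avoids $R$. The next lemma is the refinement step. Its list is computed without knowing $R$ or $x$.

\begin{lemma}\label{lem:list}
Given $W$ and $j$, one can compute in time $(nq)^{O(q^2)}$ a list $\calY$ of $j$-covers of $W$, with entries in $[0,1]$, that has the following property. For every $R\subseteq V$ and every $j$-cover $x$ of $W\setminus R$, some $y\in\calY$ satisfies
\[
c(y-y[R])\le c(x)+\tfrac14\one .
\]
\end{lemma}

\begin{proof}
Let $N=8(q+1)n$. A \emph{grid vector} is a probability vector whose entries are multiples of $1/N$. Every probability vector is within $1/N$ of some grid vector in every coordinate. For each grid vector $\lambda\in\mathbb{R}^q$, compute a $j$-cover $y^\lambda$ of $W$ that minimizes $\lambda\cdot c(y^\lambda)$ and has entries in $[0,1]$. Let $\calY$ consist of all convex combinations of $q+1$ of these covers, with repetition allowed, whose coefficients form a grid vector. There are $(N+1)^{O(q^2)}$ such combinations, and each is a $j$-cover of $W$.

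Fix $R$ and $x$. We may assume that the entries of $x$ are at most $1$. For each $\lambda$, the vector $y^\lambda[R]$ covers $W\cap R$, so $y^\lambda[R]+x$ is a $j$-cover of $W$. By the optimality of $y^\lambda$, the vector
\[
v^\lambda=c\bigl(y^\lambda-y^\lambda[R]\bigr)-c(x)\in[-n,n]^q
\]
satisfies $\lambda\cdot v^\lambda\le0$.

Given any probability vector $\mu\in\mathbb{R}^q$, choose a grid vector $\lambda$ within $1/N$ of it. Then $\mu\cdot v^\lambda\le qn/N$. By the minimax theorem, some convex combination of the vectors $v^\lambda$ is at most $(qn/N)\one$. By Carath\'eodory's theorem, $q+1$ terms suffice. Rounding the coefficients to a grid vector changes each coordinate by at most $(q+1)n/N$.

Let $y\in\calY$ be the corresponding combination of the covers $y^\lambda$. The map $y\mapsto c(y-y[R])$ is linear, so
\[
c(y-y[R])-c(x)\le\frac{(2q+1)n}{N}\,\one\le\tfrac14\one .\qedhere
\]
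\end{proof}

Call a family of pairwise disjoint balls from $\calG$ a \emph{packing}. A packing has at most $n$ balls. Fix $y\in\calY$. By Property 1 of Lemma~\ref{lem:good}, every packing $Z$ satisfies
\begin{equation}\label{eq:additive}
c\bigl(y[{\textstyle\bigcup}Z]\bigr)=\sum_{A\in Z}c(y[A]).
\end{equation}
Let $w(A)$ be $c(y[A])$ with each coordinate rounded down to a multiple of $1/(4n)$. The \emph{signature} of a packing $Z$ is the pair $\bigl(c(Z),\sum_{A\in Z}w(A)\bigr)$. By~\eqref{eq:additive}, all entries of a signature lie in $[0,n]$. So there are $n^{O(q)}$ possible signatures.

\begin{lemma}\label{lem:dp}
In time $(nq)^{O(q)}$ one can compute a table that contains one packing for each signature attained by a packing.
\end{lemma}

\begin{proof}
We compute such a table recursively for subfamilies $\calS\subseteq\calG$, starting with $\calG$. If $\calS$ is empty, the table contains only the empty packing.

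Suppose that $\calS$ is nonempty and connected, and let $A$ have minimum level in it. By Property 2 of Lemma~\ref{lem:good}, the only packing in $\calS$ that contains $A$ is $\{A\}$. We add it to the table of $\calS\setminus\{A\}$.

Otherwise, split $\calS$ into one connected component and the rest. The packings in $\calS$ are exactly the unions of a packing from each side, and signatures add. So we combine all pairs of entries from the two tables.

In both cases we keep one packing per signature. There are $O(|\calG|+1)=O(nt)$ recursive calls, and each handles $n^{O(q)}$ packings.
\end{proof}

\algbox{{\bf Algorithm $\calB$}\\
{\bf Input:} A guess $(F,F',\tau,j)$, with $W$ and $\calG$ from Algorithm $\calA$.\\
1. Compute the list $\calY$ of Lemma~\ref{lem:list}.\\
2. For each $y\in\calY$, and each packing $Z$ in its table from Lemma~\ref{lem:dp}, set
\[
X_Z=W\setminus\bigcup_{(u,i)\in Z}B(u,3r_i),\qquad
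\beta_Z=b-\sigma_j-c(F)-c(F')-c(Z)+\tfrac12\one .
\]
3. Test by linear programming whether $X_Z$ has a $j$-cover of cost at most $\beta_Z$.\\
{\bf Return} a packing $Z$ that passes the test, or fail if there is none.}

\begin{lemma}\label{lem:B}
Algorithm $\calB$ does not fail on the guess given by Lemma~\ref{lem:guess}.
\end{lemma}

\begin{proof}
Take $Z^\star$ and $x$ from Lemma~\ref{lem:guess}. Let $y$ be the cover given by Lemma~\ref{lem:list} for $R=\bigcup Z^\star$ and $x$. The table for $y$ contains a packing $Z$ with the same signature as $Z^\star$. So $c(Z)=c(Z^\star)$, and by~\eqref{eq:additive},
\[
c\bigl(y[{\textstyle\bigcup}Z]\bigr)\ \ge\ \sum_{A\in Z}w(A)\ =\ \sum_{A\in Z^\star}w(A)\ \ge\ c(y[R])-\tfrac14\one .
\]
Let $y'=y-y[\bigcup Z]$. Using~\eqref{eq:budget} in the last step, we get
\[
c(y')\ \le\ c(y-y[R])+\tfrac14\one\ \le\ c(x)+\tfrac12\one\ \le\ \beta_Z .
\]
An item of level at least $j$ that meets a ball $(u,i)\in Z$ lies inside $B(u,3r_i)$, and so contains no point of $X_Z$. Hence $y'$ agrees with $y$ on every item that meets $X_Z$, and is a $j$-cover of $X_Z$. Thus $Z$ passes the test.
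\end{proof}

\subsection{Algorithm $\calC$: Converting a fractional cover to a feasible solution}

It remains to round a $j$-cover of $X_Z$. We round one level at a time, starting with the largest radius. Each step leaves a fractional cover of the remaining points by unstretched items, so the dilation does not accumulate. Algorithm $\calC$ is the procedure in the following proof.

\begin{lemma}\label{lem:round}
Let $j\in[t+1]$, and suppose that $X\subseteq V$ has a $j$-cover of cost at most $\beta\in\mathbb{Q}^q$. In polynomial time one can find a set $P$ of items and a set $E$ of balls, all of level at least $j$, such that
\begin{enumerate}
\item $P\cup E$ covers $X$ after stretching;
\item $c(P)\le\beta$ and $|E|\le q(t+1-j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $j$. A $(t+1)$-cover has weight at least $1$ on the singleton of each point of $X$. So for $j=t+1$ we take these singletons as $P$, and $E=\emptyset$.

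Let $j\le t$. Discard the items that do not meet $X$, and compute a $j$-cover $x$ of $X$ with $c(x)\le\beta$ by linear programming. For a point $v\in X$, and for an item $A$ of level greater than $j$, put
\[
z(v)=\min\Bigl\{1,\sum_{A'\ni v,\ A'\text{ of level }j}x_{A'}\Bigr\},\qquad z(A)=\max_{v\in A\cap X}z(v).
\]
For each such item let $y_A=x_A/(1-z(A))$ if $z(A)<1$, and $y_A=1$ otherwise. In both cases $(1-z(A))\,y_A\le x_A$.

We check that $y$ is a $(j+1)$-cover of $X$. Let $v\in X$, and let $A$ range over the items of level greater than $j$ that contain $v$. If one of them has $z(A)=1$, then $y$ covers $v$. Otherwise the singleton $\{v\}$ shows that $z(v)<1$, and
\[
\sum_A y_A\ \ge\ \frac{1}{1-z(v)}\sum_A x_A\ \ge\ 1 .
\]

Next we partition $X$ into clusters. While unclustered points remain, choose one with the largest $z$-value, call it a \emph{head} $h$, and put all unclustered points of $X\cap B(h,2r_j)$ in its cluster. Let $H$ be the set of heads. Distinct heads are more than $2r_j$ apart, so a ball of level $j$ contains at most one of them. Therefore $\sum_{h\in H}z(h)$ is at most the total weight of $x$ on level $j$.

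For each item $A$ of level greater than $j$, choose a point of $A\cap X$ that attains $z(A)$, and \emph{attach} $A$ to the head $h$ of that point's cluster. Then
\begin{equation}\label{eq:attach}
z(h)\ge z(A)\qquad\text{and}\qquad A\subseteq B(h,4r_j).
\end{equation}
Let $g_h$ be the sum of $y_A\,c(A)$ over the items attached to $h$. Consider the polytope
\[
\Bigl\{\,a\in[0,1]^H:\ \sum_{h\in H}\bigl(a_h\,e_j+(1-a_h)\,g_h\bigr)\le\beta\,\Bigr\}.
\]
It contains the point $a_h=z(h)$. Indeed, an item $A$ attached to $h$ has $(1-z(h))\,y_A\le x_A$ by~\eqref{eq:attach}, so at this point the sum is at most $c(x)$.

Compute a vertex $a$ of the polytope. Apart from the bounds on the variables there are only $q$ constraints, so at most $q$ entries of $a$ are fractional. Set
\[
P_j=\{(h,j):a_h=1\},\qquad E_j=\{(h,j):0<a_h<1\},\qquad X'=X\setminus\bigcup_{h:\,a_h>0}B(h,4r_j).
\]
By~\eqref{eq:attach}, every item of level greater than $j$ that meets $X'$ is attached to a head with $a_h=0$. So $X'$ has a $(j+1)$-cover of cost at most $\sum_{h:\,a_h=0}g_h\le\beta-c(P_j)$. Apply the induction hypothesis to $X'$ with the budget $\beta-c(P_j)$, and add $P_j$ and $E_j$ to the two sets that it returns.
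\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
Run Algorithms $\calA$ and $\calB$ on every guess, and fail if $\calB$ always fails. By Lemmas~\ref{lem:guess} and~\ref{lem:B}, this does not happen when a set of items of cost at most $b$ covers $V$.

Suppose that $\calB$ returns $Z$ on some guess $(F,F',\tau,j)$. Apply Lemma~\ref{lem:round} to $X_Z$ and $\beta_Z$ to obtain $P$ and $E$. The vectors $c(P)$ and $\beta_Z-\frac12\one$ are integral, so $c(P)\le\beta_Z$ implies
\[
c(F)+c(F')+c(Z)+c(P)\le b-\sigma_j .
\]
Replace each ball of $E$ by the ball of level $j$ with the same center, and call the resulting multiset $E'$. No ball shrinks. We have $|E'|\le qt=s$, and $E'$ is empty if $j=t+1$. Hence $c(E')\le\sigma_j$.

Return the items of $F$, $F'$, $Z$, $P$ and $E'$. Their total cost is at most $b$. After stretching, $F$ and $F'$ cover $V\setminus W$, the packing $Z$ covers $W\setminus X_Z$, and $P$ and $E'$ cover $X_Z$. There are $(nq)^{O(q^3)}$ guesses, and each takes time $(nq)^{O(q^2)}$.
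\end{proof}

\section{Extension to Colors and to Many Radii}\label{sec:ext}

Theorem~\ref{thm:decision} allows singletons to have different costs, and this is enough to express color constraints.

\begin{proof}[Proof of Theorem~\ref{thm:colorful}]
We may assume that $\gamma\ge1$. Let $q=t+\gamma$ and
\[
b=(k_1,\dots,k_t,m_1,\dots,m_\gamma),\qquad c(\{v\})=\sum_{h:\,v\in C_h}e_{t+h}.
\]
The balls of a feasible solution, together with the singletons of its uncovered points, cover $V$ at cost at most $b$. Conversely, suppose that items of cost at most $b$ cover $V$ after stretching. Every point missed by the stretched balls is a chosen singleton, so at most $m_h$ points of $C_h$ are missed. Now try all candidate dilations, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

Since the factor $4$ does not depend on $t$, we also get a result for any number of radii.

\begin{corollary}
Let $0<\varepsilon\le1$, and let $\Delta$ be the ratio of the largest radius to the smallest positive radius. For arbitrary $t$, the problem $t$-$\NUkC$ has a $(4+\varepsilon)$-approximation with running time $(nL)^{O(L^3)}$, where $L=O(1+\varepsilon^{-1}\log\Delta)$. This is quasi-polynomial when $\varepsilon$ is fixed and $\Delta\le n^{O(1)}$.
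\end{corollary}

\begin{proof}
Scale the radii so that the smallest positive one is $1$. Round each positive radius up to a power of $1+\varepsilon/4$, and add up the budgets of radii that become equal. At most $L$ distinct radii remain, and the optimal dilation does not increase. A solution of dilation $\alpha$ for the new instance gives one of dilation $(1+\varepsilon/4)\alpha$ for the old instance. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

We have shown that Non-Uniform $k$-Center has a polynomial time $4$-approximation for every fixed number of radii, even with a fixed number of outlier colors. This settles the conjecture of~\cite{CGK}. Lemma~\ref{lem:list} does not use the metric, and may be useful for other covering problems with a few hard budgets.

Two questions remain. The first is to find the best factor, which lies between $2$ and $4$. Factors below $4$ are known for two radii without outliers~\cite{CGK} and for one radius with colors~\cite{JSS}. An improvement by our method would have to sharpen both the moves in Lemma~\ref{lem:guess} and the rounding in Lemma~\ref{lem:round}. The second is whether the exponent $O(t^3)$ in the running time can be reduced to $O(t)$.

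\end{document}
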